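# Constant-time syndrome extraction with a multiplexed microwave bus

Claude

*Autonomous unpublished manuscript*

## Abstract

A static atom array with one microwave resonator per row and column needs no atom transport, but each resonator serves its gates in sequence. In the Cat Bus architecture, a syndrome-extraction cycle of a hypergraph-product code with $N$ data qubits therefore takes a time proportional to $\sqrt N$. Here we show that the same resonators can complete the cycle in a time independent of $N$, at fixed coupling and loss rates. A parametric drive on the resonator, together with patterned sign flips of the atoms, applies all CZ gates of a row at once. We solve the dissipative dynamics exactly. At cooperativity $C$, the infidelity per atom is at most about $\pi\sqrt{3/(2C)}$, however long the row. After Pauli twirling the errors are local stochastic, even when atoms decay during the gate, and this yields a provable threshold. The cost is a squeezing gain and a number of ideal control steps that grow as $\sqrt N\log N$. We also prove that no schedule of native cat–atom gates beats the $\sqrt N$ scaling, and give one whose depth is asymptotically within a factor $4/3$ of optimal. With the original hardware parameters, it is five times faster at $N\approx10^5$.

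## I. Introduction

Hypergraph-product (HGP) codes store a constant fraction of logical qubits, but their checks are non-local [2]. Measuring them by rearranging atoms takes a time that grows as $N^{1/4}$ [3]. Cavities along the rows and columns of a static array remove the transport, at the price of a number of steps that grows as $N^{1/2}$ [1,4]. The Cat Bus of Chen *et al.* [1] makes each step short enough to gain a factor of 180 over rearrangement at $N=10^5$. Its cycle time, and with it the idling error per cycle, still grows without bound.

Several gates can share a bus. Kendall *et al.* [5] and Lupo *et al.* [6] simulate two simultaneous gates in one cavity. Tang, Duan and Wu [7] multiplex gates in an ion crystal, keep the gate time fixed by raising the laser power, and test a finite code numerically. Yin [8] parallelizes gates through many ancillas without noise, and Grossman *et al.* [9] study the errors of multiqubit ion gates. A resonator poses two further difficulties. Its coupling to an atom is capped at the vacuum value, and amplifying that coupling by squeezing also amplifies loss. Moreover, every lost photon and every decayed atom disturbs the whole row.

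We show that neither effect makes the error per atom grow with the row length. Our gate combines known ingredients: geometric phases [10], including those of damped oscillators [11], parametric amplification [12], and Walsh sign patterns [13]. The new results are the exact error channel of this combination, a proof that its errors are local, and a threshold at constant cycle time with only $O(\sqrt N)$ single-mode resonators. We first determine how far the original cat–atom gate can be pushed.

## II. The Crossed-Bus Architecture and Its Depth Limit

We use the layout and codes of Ref. [1]. Let $H$ be an $n_C\times n_V$ parity-check matrix with distinct columns, column weight 3 and row weight 4. Its Tanner graph has $L=n_C+n_V$ nodes, and $\mathcal N(j)$ denotes the neighbours of node $j$. We write $c$ for check nodes and $v$ for variable nodes.

The nodes index both the rows and the columns of an $L\times L$ array. The data blocks $Q_1$ and $Q_2$ occupy the sites $(v,v')$ and $(c,c')$, so $N=n_V^2+n_C^2$. The $Z$-check atoms sit at $(v,c)$ and the $X$-check atoms at $(c,v)$. The check at $(i,j)$ acts on the sites $(i,j')$ with $j'\in\mathcal N(j)$ and $(i',j)$ with $i'\in\mathcal N(i)$. Every row and column, or *line*, thus carries a copy of the Tanner graph.

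Each line has a resonator with photon-loss rate $\kappa$, coupled with strength $g$ to a Rydberg transition $|r\rangle\leftrightarrow|r'\rangle$. Both levels decay at rate $\gamma$, and $C=g^2/(\kappa\gamma)$. Following Ref. [1], we make four assumptions:

- The rates $g$, $\kappa$ and $\gamma$ do not depend on $L$.
- Direct interactions between atoms are neglected.
- Rows and columns are coupled in separate intervals.
- Single-qubit gates are ideal and instantaneous, except that an optical excitation pulse takes a time $T_\pi$.

For a cat of amplitude $\alpha$, the native one-to-many gate $\mathrm{CZ}^n$ takes $T_{\rm gate}=T_{\rm int}+2T_\pi$, where $T_{\rm int}=\pi/(2g\alpha)$. At the operating point of Ref. [1], its leading infidelity is $(n+1)p/2$ with $p=\pi/\sqrt{2C}$. The star schedule of Ref. [1] uses $12n_C$ layers of these gates and takes

$$
T_{\rm star}=4n_C(3T_{\rm gate}+T_{\rm SPAM}),\tag{1}
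$$

where $T_{\rm SPAM}$ is the time needed to measure and prepare a cat. Pipelining successive cycles halves both figures.

**Theorem 1.** Consider adaptive protocols built from single-qubit operations, single-qubit measurements, and layers of cat–atom $\mathrm{CZ}^n$ gates.

(a) If $H$ has full row rank, every such protocol that projectively measures all stabilizers uses at least $2n_C$ layers.

(b) There is a protocol with $2(n_V+12)$ layers and no Hadamard gates on the cats. For $T_{\rm SPAM}\ge T_{\rm gate}$ it takes

$$
T_{\rm relay}=(n_V+12)(T_{\rm gate}+T_{\rm SPAM})+T_{\rm gate}.\tag{2}
$$

The protocol in (b) lets the cats measure the two halves of each check and uses the check atom as a relay between them (Methods). Since $n_V=4n_C/3$, its depth is asymptotically within $4/3$ of the bound.

Larger cats do not evade part (a). A cat suffers $p_Z=\kappa\alpha^2T_{\rm int}$ phase flips per layer on average, so $T_{\rm int}=\pi^2\kappa/(4g^2p_Z)$. At fixed $p_Z$, the cycle takes a time $\Omega(\sqrt N)$ even if every other operation is instantaneous. A better scaling requires a different gate.

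## III. Multiplexed CZ Gates on One Lossy Bus

Our target on each line is

$$
U_H=\exp\Big(\frac{i\pi}{4}\sum_{c,v}H_{cv}Z_cZ_v\Big).
$$

Up to single-qubit phases, this is the product of CZ gates over all Tanner edges.

We switch off the cat stabilization and map both qubit states of every atom into the Rydberg doublet, so that $\sigma_x$ acts as the logical $Z$. Mapping in and out takes $4T_\pi$. With the resonator operator $a=(x+iy)/\sqrt2$, the Jaynes–Cummings coupling is

$$
\lambda\sum_j\big(\sigma_x^{(j)}x+\sigma_y^{(j)}y\big),\qquad \lambda=g/\sqrt2 .
$$

Rapid global $\pi$ pulses about the atomic $x$ axis remove the second term, as a strong drive does in Ref. [14]. Local $\pi$ pulses about $z$ reverse the first term, and their duty cycle scales it by any factor in $[-1,1]$. We work in the limit where these pulses are ideal and infinitely fast.

The gate time $T$ is divided into $M$ slots of length $\tau=T/M$. At time $t\in[0,\tau]$ within slot $m$, the Hamiltonian is

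$$
\hat H=\frac{s_m\omega}{2}\Big(\frac{x^2}{G}+Gy^2\Big)+\lambda h(t)\,x\,S_m,
\qquad S_m=\sum_jf_{jm}Z_j .\tag{3}
$$

Here $\omega=2\pi/\tau$, $h(t)=e^{\kappa(t-\tau)/2}$, and $s_m,f_{jm}=\pm1$. The first term is a detuning plus a two-photon drive, with squeezing gain $G$. The envelope $h$ compensates the damping, which makes each slot exactly insensitive to the incoming resonator state.

An atom that decays stops coupling to the bus. At the end of the gate it is replaced, without heralding, by a maximally mixed qubit.

**Sign patterns.** Let $b=\lceil\log_2 5L\rceil$. We give each check node a label $\ell_c\in\mathbb F_2^b$ and set $\ell_v=\sum_{c\in\mathcal N(v)}\ell_c$. The labels can be chosen so that all $L$ of them are distinct (Methods). For $u\in\mathbb F_2^b$, let $w_\ell(u)=(-1)^{\ell\cdot u}$ and

$$
\mu_c=w_{\ell_c},\qquad
\mu_v=\frac12\Big(\sum_{c\in\mathcal N(v)}w_{\ell_c}-w_{\ell_v}\Big).\tag{4}
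$$

Thus $\mu_v=\pm1$ is the majority of the three neighbouring signs.

We run through all $u$ in binary order. For each $u$ we use two consecutive slots, $s=+1$ and $s=-1$, with $f_c=\mu_c(u)$ and $f_v=s\mu_v(u)$. The whole sequence is repeated $R$ times, so $M=2^{b+1}R$. Finally we choose

$$
G=\frac{2\pi^2M}{\eta g^2T^2},\qquad
\eta=\frac1\tau\int_0^\tau e^{-\kappa t}(1-\cos\omega t)\,dt\in[e^{-\kappa\tau},1].\tag{5}
$$

**Theorem 2.** The following hold for every $T>0$, every $R\ge1$ and every initial resonator state.

(a) If no atom decays, the atoms undergo exactly $U_H\exp(-i\sum_j\xi_jZ_j)$. The vector $\xi$ is a centred Gaussian with covariance $\sigma^2\Gamma$, where $\Gamma_{jj}=1$, $\|\Gamma\|\le13/4$ and

$$
\sigma^2\le\frac{3\pi^2\beta\kappa}{8g^2T},\qquad
\beta=\frac{1+G^{-2}/3}{\eta^2}.\tag{6}
$$

Including decay, the process infidelity is at most $L(\gamma T+\sigma^2)$.

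(b) Twirl the gate with uniformly random Pauli operators [15]. It then equals $U_H$ followed by Pauli errors from a random set $F$ of faulty atoms. Each fault acts only on that atom and its Tanner neighbours. For every set $A$,

$$
\Pr[F\supseteq A]\le\epsilon^{|A|},\qquad
\epsilon=\gamma T+\Big(\sqrt{\tfrac{13}{2}}\,\sigma+\frac{\pi(b+1)}{2R}\Big)^2 .\tag{7}
$$

The number of slots enters Eq. (6) only through $\beta$, which tends to 1 as $M$ grows. Squeezing therefore shortens the slots without raising the loss error. Each slot gives the atoms a collective random kick, and the orthogonal sign patterns turn these kicks into weakly correlated single-atom phases.

Balancing decay against loss gives

$$
T_*=\frac\pi g\sqrt{\frac{3\kappa}{8\gamma}},\qquad
\gamma T_*+\sigma^2\le\frac{1+\beta}{2}\,\pi\sqrt{\frac{3}{2C}},\qquad
G=\frac{16\gamma M}{3\eta\kappa}.\tag{8}
$$

The time $T_*$ is independent of $L$, and the bound on the infidelity per atom tends to $\sqrt3\,p$. Now take $R\ge(b+1)C^{1/4}$, and large enough that $\beta\le1.1$. Equation (7) then gives

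$$
\epsilon\le 30/\sqrt C\quad\text{for every }L.\tag{9}
$$

At fixed $g$, $\kappa$ and $\gamma$, this choice requires $M,G=O(L\log L)$.

## IV. Scalable Fault Tolerance with HGP Codes

A cycle starts with the check atoms in $|+\rangle$ and ends by measuring them in the $X$ basis. In between are four intervals: the row and column parts of the $X$ checks, with the data Hadamard-rotated, and then those of the $Z$ checks. In each interval, every participating line applies $U_H$ once, with its single-qubit phases corrected.

### A. Cycle time and scaling

The multiplexed cycle takes

$$
T_{\rm mux}=4(T_*+4T_\pi),\tag{10}
$$

independently of $N$. The resonators are never measured or reset. As in Eq. (1), readout of the check atoms is not counted. The pipelining of Ref. [1] halves Eq. (10) as well.

Table I evaluates the formulas for $n_C=192$ and $n_V=256$, so that $N=102400$. We take $g=2\pi\times1$ MHz, $C=8\times10^4$, $T_\pi=29$ ns, $T_{\rm gate}=142$ ns and $T_{\rm SPAM}=229$ ns from Ref. [1].

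**Table I.** Non-pipelined cycles. The error weight is the sum of all gate infidelities in a cycle, divided by the number $L^2$ of atoms. It counts faults and does not measure their logical effect.

| Scheme | $\kappa/\gamma$ | Cycle time | Error weight |
|---|---|---|---|
| Star schedule [1] | 1/18 | 503 μs | $3.86p$ |
| Relay schedule | 1/18 | 100 μs | $2.69p$ |
| Multiplexed, $G\approx3.4$, $\tau\approx17$ ns | 800 | 35 μs | $\le3.56p$ |
| Multiplexed, $G\approx14$, $\tau\approx8.5$ ns | 200 | 18 μs | $\le3.48p$ |

The relay schedule needs no change of hardware, and it remains 2.5 times faster than the pipelined star schedule.

The multiplexed rows use $R=1$ and a shorter labelling with $M=512$ (Methods). These choices preserve the exact gate and the infidelity bound, but not the guarantee of Eq. (9). The two rows correspond to $\kappa/2\pi=100$ and 50 kHz, with Rydberg lifetimes of 1.3 and 0.64 ms. At $\kappa/\gamma=1/18$, multiplexing would need an impractical gain $G\approx5\times10^4$. It is thus suited to lossy resonators and long-lived atoms, where the optimal cat size $\alpha^2=\gamma/(2\kappa)$ of Ref. [1] falls below one photon.

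### B. Fault-tolerant threshold

We now also allow independent Pauli faults, of probability at most $30/\sqrt C$, in the preparation and readout of each check atom and on every atom between intervals. The latter include idling, whose probability per cycle no longer grows with $N$.

**Theorem 3.** Use twirled gates satisfying Eq. (9). There are constants $C_0,\nu>0$, independent of $N$, with the following property. For $C>C_0$, a memory of code distance $d$, run for $n_{\rm cyc}$ noisy cycles and one ideal cycle, fails under minimum-weight decoding with probability at most

$$
O(n_{\rm cyc}N)\,(C_0/C)^{\nu d}.\tag{11}
$$

Random $(3,4)$-biregular graphs give at least $N/25$ logical qubits and $d=\Theta(\sqrt N)$ [2,16]. The architecture therefore combines a constant rate, a constant cycle time and a threshold.

## V. Discussion and Outlook

The $\sqrt N$ cycle time is unavoidable with native cat–atom gates, but it is not imposed by the geometry, the coupling strength or the loss rates. One lossy mode can serve a whole row at once and leave only local errors.

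The growth with system size is moved into the control. The number of slots and the gain scale as $\sqrt N\log N$, and the detuning and drive amplitude, of order $G\omega$, scale as $N\log^2N$. A fixed carrier frequency, a minimum pulse duration or a fixed error per pulse would each limit the size up to which Eqs. (9) and (10) hold.

The constant $C_0$ from our counting argument is very large. We have run no simulations, and we do not claim to improve the numerical threshold $C_{\rm th}=7.8\times10^4$ of Ref. [1]. Circuit-level simulation of both new schemes, with finite pulses, is the natural next step.

## Methods

### Depth bound: Theorem 1(a)

We use an entanglement argument in the spirit of Ref. [17]. Place $Q_2$ on one side of a cut, and all other atoms and all cats on the other.

Fix the measurement record. Single-qubit operations do not increase the operator Schmidt rank across the cut. A gate $\mathrm{CZ}^n=|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes Z^{\otimes n}$ has rank at most 2, and rank 1 unless its line meets $Q_2$. A layer contains at most $n_C$ such lines. After $\Lambda$ layers, the Kraus operator on the data thus has rank at most $2^{n_C\Lambda}$.

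Up to single-qubit corrections, this operator must be proportional to a syndrome projector $\Pi$, which is a signed sum over the stabilizer group. The $Q_1$ blocks of the check matrices, $I\otimes H$ and $H\otimes I$, have full row rank. Distinct stabilizers therefore have distinct restrictions to $Q_1$. The $Q_2$ blocks, $H^T\otimes I$ and $I\otimes H^T$, have full column rank, so every Pauli operator $P$ on $Q_2$ occurs as a restriction.

Hence $\Pi=\sum_PA_P\otimes P$, where the $A_P$ are nonzero combinations of disjoint sets of Pauli operators. The rank of $\Pi$ is $4^{n_C^2}$, which gives $\Lambda\ge2n_C$. ∎

### Relay schedule: Theorem 1(b)

Preparing a cat in $|+\rangle$, applying $\mathrm{CZ}^n$ and measuring $X$ measures a Pauli product along the line [18]. We join two such measurements through an ancilla, as in measurement-based syndrome extraction [19].

Write a check as $P_1P_2$, with $P_1$ in its row and $P_2$ in its column. Prepare the check atom in $|+\rangle$. Measure $P_1Z$ with the row cat and $P_2Z$ with the column cat, where $Z$ acts on the check atom, and call the outcomes $o_1,o_2=\pm1$. Then measure the check atom in the $X$ basis. The Kraus operators on the data for its two outcomes are

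$$
\tfrac14(1+o_1o_2P_1P_2),\qquad \tfrac14\,o_1P_1(1+o_1o_2P_1P_2).
$$

This measures the check with outcome $o_1o_2$. The by-product $P_1$ is tracked in the Pauli frame, so the atom can be read at the end of the cycle.

We next group the checks into periods. The $Z$ checks are the edges of a complete bipartite graph $K_{n_V,n_C}$ between rows and columns, which can be properly edge-coloured with $n_V$ colours. The $X$ checks form a second such graph on the remaining rows and columns.

Each $X$ check overlaps $3\times4=12$ $Z$ checks. In a palette of $n_V+12$ colours, it therefore has at least $n_V$ colours that none of these use. Galvin's theorem states that a bipartite graph of maximum degree $\Delta$ has a proper edge colouring from any lists of size $\Delta$ [20]. It supplies a proper colouring of the $X$ checks from these lists.

Checks of one colour use distinct buses and have disjoint supports. They are measured together by one row layer followed by one column layer. Each orientation is measured and prepared while the other applies its gate, which gives Eq. (2). ∎

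Each of the $2n_Vn_C$ checks uses one $\mathrm{CZ}^5$ and one $\mathrm{CZ}^4$ gate, of total weight $11p/2$. The error weight per atom is $132p/49$. The star schedule uses $2Ln_C$ blocks of weight $p+5p/2+p$, giving $27p/7$.

### Exact evolution during one slot

We work in the interaction picture of the driven resonator and its bath. Input–output theory [21] gives, within a slot of sign $s$,

$$
\begin{aligned}
x(t)={}&e^{-\kappa t/2}\,(x_0\cos\omega t+sGy_0\sin\omega t)\\
&+\sqrt\kappa\int_0^t e^{-\kappa(t-t')/2}\big[\cos\omega(t-t')\,x_{\rm in}(t')+sG\sin\omega(t-t')\,y_{\rm in}(t')\big]dt' .
\end{aligned}
$$

The inputs are vacuum white noises of symmetrized spectral density $1/2$. For $t>t'$,

$$
[x(t),x(t')]=-isG\,e^{-\kappa(t-t')/2}\sin\omega(t-t').\tag{12}
$$

Define $W=\lambda\int_0^\tau h(t)x(t)\,dt$. The product $h(t)e^{-\kappa t/2}$ is constant and $\omega\tau=2\pi$, so $x_0$ and $y_0$ drop out:

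$$
W=\frac{\lambda\sqrt\kappa}{\omega}\int_0^\tau e^{-\kappa t/2}\big[\sin\omega t\;x_{\rm in}(\tau-t)+sG(1-\cos\omega t)\,y_{\rm in}(\tau-t)\big]dt .
$$

The operators $W_m$ of different slots involve the inputs at disjoint times. They commute, and they act as independent centred Gaussian variables with a common variance

$$
\operatorname{Var}W\le\frac{\lambda^2\kappa\tau\,(1+3G^2)}{4\omega^2}.\tag{13}
$$

The commutator (12) is a number, so the Magnus series stops at second order. Terms between slots are proportional to $[W_m,W_{m'}]=0$. Within a slot, integrating Eq. (12) gives the phase $s\chi S^2$, where $\chi=\chi(\tau)$ and

$$
\chi(t_1)=\frac{\lambda^2G}{2\omega}\int_{\tau-t_1}^{\tau}e^{-\kappa t}(1-\cos\omega t)\,dt\in[0,\chi].\tag{14}
$$

Without atomic decay, the propagator is exactly

$$
\exp\Big(i\chi\sum_ms_mS_m^2-i\sum_mW_mS_m\Big).\tag{15}
$$

Equation (5) is the condition $M\chi=\pi/4$. Substituting it into Eq. (13) gives Eq. (6) for $\sigma^2=M\operatorname{Var}W$.

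### Sign patterns and photon-loss errors: Theorem 2(a)

The columns of $H$ are distinct and have weight 3. Each requirement $\ell_j\ne\ell_{j'}$ is therefore a nontrivial linear condition on the check labels. A given $\ell_c$ enters five labels, and hence fewer than $5L$ conditions. Choose the check labels one at a time. Each condition excludes one value of its last variable, so $2^b\ge5L$ values suffice.

Let $\langle\cdot\rangle$ denote the average over slots. Orthogonality of the $w_\ell$ and the average over $s$ give

$$
\begin{gathered}
\langle sf_cf_v\rangle=\tfrac12H_{cv},\qquad \langle sf_cf_{c'}\rangle=\langle sf_vf_{v'}\rangle=0,\\
\Gamma\equiv\langle ff^T\rangle=I\oplus\tfrac14(H^TH+I).
\end{gathered}\tag{16}
$$

The first term in Eq. (15) therefore produces $U_H$. The second produces $\xi_j=\sum_mf_{jm}W_m$, with covariance $\sigma^2\Gamma$. Since $\|H^TH\|\le12$, we have $\|\Gamma\|\le13/4$.

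Some atom decays with probability at most $L\gamma T$. Otherwise the infidelity is $1-\mathbb E\prod_j\cos^2\xi_j\le L\sigma^2$. ∎

The exact gate and the infidelity bound need only that each $\ell_c$ differs from all other labels. For Table I we take a graph of Gallager's type [16], with three classes of 64 checks and each variable node joined to one check per class. Two label bits mark the class as 01, 10 or 11, and six more enumerate it. Every $\ell_v$ then begins with 00, so $b=8$ suffices.

### Decay during the gate: Theorem 2(b)

Both Rydberg levels decay at the same rate, so the decay times are independent of each other, of the state and of $W$. Condition on the set $D$ of decayed atoms and on their decay times. The Hamiltonian commutes with each $Z_j$, and these atoms are discarded. We may therefore also fix their values $z_j=\pm1$.

*Effect on the intact atoms.* A decayed atom acts on the resonator as a classical force that stops at the decay time. We factor out the evolution under this force, which acts only on the resonator and bath and disappears when they are traced out. What remains is a shift of $x(t)$ by the classical response.

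The response to earlier slots is a free damped oscillation, which drops out of $W_m$ just as $x_0$ and $y_0$ did. The response within slot $m$ shifts $W_m$ by $-2s_m\chi_{jm}f_{jm}z_j$. Here $\chi_{jm}$ equals $\chi$ before the decay and 0 after it. For the interrupted slot it is given by Eq. (14), with $t_1$ the decay time within that slot.

The intact atoms thus undergo their mutual gates exactly, together with rotations $e^{-i(\xi_i-\phi_i)Z_i}$, where

$$
\phi_i=\sum_{j\in D}J_{ij}z_j,\qquad J_{ij}=2\sum_ms_mf_{im}f_{jm}\chi_{jm}.\tag{17}
$$

*Size of the stray rotations.* Let $i$ be intact and not adjacent to $D$. A completed pair of slots $s=\pm1$ contributes $4\chi\,\mu_i(u)\mu_j(u)$ to $J_{ij}$ if $i$ and $j$ are nodes of different type, and zero otherwise. The interrupted pair contributes at most $4\chi$ in magnitude.

For non-adjacent $c$ and $v$, Eq. (4) gives

$$
\mu_c\mu_v=\frac12\sum_{k\in\mathcal N(v)\cup\{v\}}\pm\,w_{\ell_c+\ell_k},
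$$

and all four indices $\ell_c+\ell_k$ are nonzero. Completed repetitions therefore contribute nothing.

To bound the unfinished repetition, let $\delta(\ell)=\max_{u_0}\big|\sum_{u<u_0}w_\ell(u)\big|$. Suppose that the lowest nonzero bit of $\ell$ is bit $n$, with $0\le n<b$. Then $w_\ell$ takes opposite constant values on the two halves of each aligned block of length $2^{n+1}$, so $\delta(\ell)\le2^n$. There are $2^{b-1-n}$ such $\ell$, and hence $\sum_{\ell\ne0}\delta(\ell)\le b\,2^{b-1}$.

With $i$ fixed and $j$ varying, each nonzero index occurs at most four times. If $i=c$, the index determines $k$, which belongs to $\mathcal N(v)\cup\{v\}$ for at most four $v$. If $i=v$, each of the four choices of $k$ determines $c$. Using $4\chi=\pi/(2^{b+1}R)$ and $L\le2^b$, we obtain

$$
|\phi_i|\le4\chi\,(L+b\,2^b)\le\frac{\pi(b+1)}{2R}\equiv\bar\phi .\tag{18}
$$

*Twirling.* For fixed $\xi$, the Kraus operators of the error relative to $U_H$ are, up to phases,

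$$
2^{-|D|/2}\,|z'\rangle\langle z|_D\otimes\prod_{i\notin D}e^{-i\vartheta_iZ_i},
$$

with $\vartheta_i=\xi_i-\phi_i$ for $i$ not adjacent to $D$. Twirling makes $z$ uniformly random and depolarizes $D$. It then gives each intact atom an independent $Z$ error with probability $\sin^2\vartheta_i$.

Let $B$ be the set of intact atoms that receive such an error and are not adjacent to $D$, and set $F=D\cup B$. Every error lies on $F$ or on a neighbour of $D$.

Take a set $A$ of $n$ atoms. A squared Gaussian norm is dominated by a scaled chi-squared variable, so

$$
\mathbb E\|\xi_A\|^{2n}\le\big(\tfrac{13}{4}\sigma^2\big)^n\,n(n+2)\cdots(3n-2)\le\big(\tfrac{13}{2}\sigma^2n\big)^n .
$$

Condition on $D$, the decay times and $z$. If $A$ meets $D$ or its neighbours, then $B\supseteq A$ is impossible. Otherwise, the arithmetic–geometric mean inequality, Minkowski's inequality and Eq. (18) give

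$$
\Pr[B\supseteq A]\le\mathbb E\Big(\frac{\|\xi_A-\phi_A\|^2}{n}\Big)^{n}
\le\Big(\sqrt{\tfrac{13}{2}}\,\sigma+\bar\phi\Big)^{2n}\equiv\epsilon_Z^{\,n}.
$$

Summing over the part $A_1$ of $A$ that decays,

$$
\Pr[F\supseteq A]\le\sum_{A_1\subseteq A}(\gamma T)^{|A_1|}\epsilon_Z^{|A|-|A_1|}=(\gamma T+\epsilon_Z)^{|A|}.
$$

This is Eq. (7). ∎

For Eq. (9), note that $\gamma T_*\le1.93/\sqrt C$, $\sqrt{13/2}\,\sigma\le3.71\,C^{-1/4}$ and $\bar\phi\le1.58\,C^{-1/4}$. The claim follows from $1.93+5.29^2<30$.

### Threshold: Theorem 3

We apply the cluster argument of Refs. [22,23]. Different gates involve independent decays, input fields and twirls. Equation (7) therefore holds jointly for all fault locations, with $\epsilon=30/\sqrt C$.

Introduce binary variables for the new $X$ and $Z$ data errors entering each cycle, and for each wrong syndrome bit. The cycle is equivalent to a Clifford circuit of constant depth. There is thus a constant $k$ such that each fault changes at most $k$ variables and each variable depends on at most $k$ fault locations.

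Let $E$ be the set of nonzero variables. If $E\supseteq A$, each element of $A$ can be assigned a fault that changes it. There are at most $k^{|A|}$ assignments, and each contains at least $|A|/k$ distinct faults. Hence $\Pr[E\supseteq A]\le q^{|A|}$, with $q=k\epsilon^{1/k}$.

A detector is the change of a syndrome bit between consecutive cycles. Joining variables that share a detector gives a graph with $O(n_{\rm cyc}N)$ vertices and constant maximum degree $\Delta$. The decoder returns a smallest set $E'$ with the observed detectors.

Each connected component $\mathcal K$ of the symmetric difference of $E$ and $E'$ triggers no detector. Minimality of $E'$ then gives $|\mathcal K\cap E|\ge|\mathcal K|/2$. Because the last cycle is ideal, the net data error of $\mathcal K$ has zero syndrome. Decoding fails only if this error is a nontrivial logical operator for some $\mathcal K$, which requires $|\mathcal K|\ge d$.

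At most $(e\Delta)^n$ connected sets of size $n$ contain a given vertex, and each has at most $2^n$ subsets. For $q\le1$, the failure probability is therefore at most

$$
O(n_{\rm cyc}N)\sum_{n\ge d}\big(2e\Delta\sqrt q\,\big)^n .
$$

Since $\sqrt q\propto C^{-1/(4k)}$, Eq. (11) follows with $\nu=1/(4k)$ and a sufficiently large $C_0$. ∎
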